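# Optimal lower tails for small singular values under a single bulk condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $N\times n$ matrix with independent, uniformly anti-concentrated entries. We prove the Rudelson–Vershynin bound $(C\varepsilon)^{N-n+1}+e^{-cN}$ for its smallest singular value, on the event that a fixed positive fraction of its singular values are $O(\sqrt N)$. No moment, centering or identical distribution assumption is made. In particular, this removes the logarithmic factor from the theorems of Livshyts and of Dabagia and Fernandez. We prove the corresponding bound, with the Gaussian exponent, for every singular value.

## 1. Introduction

Let $A$ be a real $N\times n$ random matrix, $N\ge n$, with columns $A_j$ and singular values $s_1\ge\dots\ge s_n$. Write $\mathcal L(\xi,r)=\sup_z\mathbb P(|\xi-z|\le r)$. Fix $b\in(0,1)$. A random matrix or vector is *admissible* if its entries are independent and each satisfies $\mathcal L(\xi,1)\le b$. Any other anti-concentration radius reduces to this one by scaling.

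### Previous results

For i.i.d. centered subgaussian entries of variance one, Rudelson and Vershynin [RV08, RV09] proved
$$
\mathbb P\big(s_n(A)\le\varepsilon(\sqrt{N+1}-\sqrt n)\big)\le(C\varepsilon)^{N-n+1}+e^{-cN}.\tag{1}
$$
The best extensions known to me are the following.

* Livshyts [L], following Rebrova and Tikhomirov [RT], proved (1) for admissible square matrices with i.i.d. rows, under moment bounds on the lengths of the rows and columns. For rectangular matrices she assumed i.i.d. rows, mean zero and second moment bounds, and obtained (1) with $\varepsilon\log(1/\varepsilon)$ on the right in place of $\varepsilon$.
* Livshyts, Tikhomirov and Vershynin [LTV] proved (1) for all admissible *square* matrices with $\mathbb E\|A\|_{HS}^2\le Kn^2$.
* Dabagia and Fernandez [DF] proved the rectangular bound with the logarithm for admissible, centered, unit variance entries. They removed the logarithm under a bounded $(2+\beta)$-th moment, and conjectured that this assumption is unnecessary. The logarithmic version is the one used in the recent work [FP].
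* Jain, Sah and Sawhney [JSS] proved (1) for *square* matrices $M+R$, where $R$ is i.i.d. subgaussian and the fixed matrix $M$ has $\delta n$ singular values of size $O(\sqrt n)$.
* For $N\ge(1+\beta)n$, Tikhomirov [T16] proved $\mathbb P(s_n\le c\sqrt N)\le e^{-cN}$ for shifts of admissible *i.i.d.* matrices, without moment assumptions.
* For square Gaussian matrices, Szarek [Sz] showed that $\mathbb P(s_{n+1-\ell}\le\varepsilon\ell/\sqrt n)$ behaves like $(C\varepsilon)^{\ell^2}$. At this scale, Nguyen [N] obtained the exponent $(1-\gamma)\ell^2$ for i.i.d. subgaussian entries.

### New results

For a matrix $B$, let $\nu(B,u)$ be the largest dimension of a subspace on which $|Bx|\le u|x|$. Thus $\nu(A,u)$ is the number of singular values of $A$ that are at most $u$.

**Theorem 1.** Let $b,\delta\in(0,1)$ and $K\ge1$. There are $C,c>0$, depending only on $b,\delta,K$, with the following property. Let $N\ge n\ge\ell\ge1$, put $d=N-n+\ell$, and let $A$ be an admissible $N\times n$ matrix. Then for all $\varepsilon\ge0$,
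$$
\mathbb P\Big(s_{n+1-\ell}(A)\le\frac{\varepsilon d}{\sqrt N}\ \text{ and }\ \nu(A,K\sqrt N)\ge\delta n\Big)\le(C\varepsilon)^{\ell d}+e^{-cN}.
$$

**Corollary 2.** Let $A$ be admissible, and assume one of the following.

(a) $\sum_{j}\mathbb P(|A_j|\le K\sqrt N)\ge\delta n$.

(b) $A=M+R$, where $M$ is fixed, $\nu(M,K\sqrt N)\ge\delta n$, and $\mathbb E\|R\|_{HS}^2\le K^2Nn$.

Then for all $1\le\ell\le n$ and $\varepsilon\ge0$,
$$
\mathbb P\big(s_{n+1-\ell}(A)\le\varepsilon d/\sqrt N\big)\le(C\varepsilon)^{\ell d}+e^{-cN},\tag{2}
$$
with $C,c$ depending only on $b,\delta,K$. In particular, (1) holds.

These results improve on the earlier ones as follows.

1. Case (b) with $M=0$ removes the logarithm from [L] and [DF], and so proves the conjecture in [DF]. It also removes their centering assumption, and it extends [LTV] to all aspect ratios.
2. By Markov's inequality, (a) follows from the hypotheses of either of Theorems 1 and 2 of [L]. It needs no moments and no bound on the rows, and all but a small fraction of the columns may be arbitrarily large.
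3. Case (b) extends [JSS] to rectangular matrices and to heavy-tailed, inhomogeneous noise. Proposition 5 below removes the i.i.d. assumption from [T16].
4. The exponent $\ell d$ is the Gaussian one: it is the codimension of the set of matrices of rank at most $n-\ell$. As far as I know, (2) with constants uniform in $\ell$ is new even for square sign matrices.

Section 7 shows that neither $\delta n$ nor $K\sqrt N$ can be relaxed. I do not track the dependence of the constants on the parameters. The case of almost square matrices with a fixed i.i.d. law of infinite variance, raised in a remark of [L], is not settled here.

### Method

We keep three ideas of [RV09]: reduction to a small projected matrix, exclusion of arithmetic structure from kernels, and decoupling. We do not use random rounding. The three main steps are:

* a sample compression argument for tall matrices, which needs no norm bound (Section 3);
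* a proof that a linear number of columns are bounded *modulo the span of the others*, so that the arithmetic argument can be run in that quotient (Section 4);
* a comparison of two volumes in which an arbitrary shift cancels, so that large entries can be treated as a shift (Section 5).

## 2. Notation and tools

We write $P_F$ for the orthogonal projection onto $F$, $B_J$ for the submatrix with columns in $J$, and $x_J$ for the restriction of $x$ to $J$. Matrices carry the Hilbert–Schmidt inner product, and $\|\cdot\|$ is the operator norm. Constants depend only on $b$ and the parameters of the statement at hand. **We assume that $N$ exceeds such a constant.** Bounded $N$ is treated in Section 6.

We use Helly's theorem, Hoeffding's inequality and the following four results.

**Kolmogorov–Rogozin inequality** [R]. If $X$ is an admissible vector and $0<\|x\|_\infty\le\tau$, then $\mathcal L(\langle X,x\rangle,\tau)\le C_b\tau/|x|$.

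**Esseen's inequality** (see [RV09, Section 3]). For a random vector $\xi\in\mathbb R^p$ and $u>0$,
$$
\mathcal L(\xi,u\sqrt p)\le C^p\int_{|\theta|\le\sqrt p}\big|\mathbb Ee^{i\langle\theta,\xi\rangle/u}\big|\,d\theta .
$$

**Vapnik–Chervonenkis inequality** [VC]. Suppose a family of sets cuts out at most $\Pi$ subsets from any $2k$ points, where $k\ge32$. For $k$ i.i.d. points, with probability at least $1-4\Pi e^{-k/128}$, every set of the family has empirical measure within $1/4$ of its probability.

**Restricted invertibility** (Bourgain–Tzafriri, in the form of [SS]). For a nonzero $p\times p$ matrix $L$ there is $I\subset[p]$ with $|I|\ge\lfloor\|L\|_{HS}^2/(4\|L\|^2)\rfloor$ such that $|Lu|\ge\|L\|_{HS}|u|/(2\sqrt p)$ for all $u\in\mathbb R^I$.

Call $I$ *$\gamma$-free* for a subspace $F$ if $|P_Fu|\ge\gamma|u|$ for all $u\in\mathbb R^I$. Taking adjoints, every $u\in\mathbb R^I$ then equals $w_I$ for some $w\in F$ with $|w|\le|u|/\gamma$. Subsets of $\gamma$-free sets are $\gamma$-free. Applying restricted invertibility to $P_FP_{\mathbb R^I}$ gives:

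**(RI)** If $F\subset\mathbb R^p$, $p\le N$, and $\sum_{i\in I}|P_Fe_i|^2\ge\beta N$, then $I$ has a subset of size $\lfloor\beta N/4\rfloor$ that is $(\sqrt\beta/2)$-free for $F$.

**Lemma 3.** Let $F,I,\beta$ be as in (RI). Let $X$ have independent coordinates, with $\mathcal L(X_i,a)\le b$ for $i\in I$. Then $\mathbb P(|P_FX|\le ca\sqrt N)\le e^{-cN}$, where $c=c(b,\beta)\in(0,1)$.

*Proof.* Take $I'\subset I$ from (RI) and condition on the coordinates outside $I'$. The event confines $X_{I'}$ to a set of diameter at most $4ca\sqrt{N/\beta}$. Fix a point $z$ of this set. On the event, $|X_i-z_i|>a$ for at most $16c^2N/\beta$ indices $i\in I'$. For small $c$ this is at most $(1-b)|I'|/2$. The expected number of such indices is at least $(1-b)|I'|$, so Hoeffding's inequality finishes the proof. ∎

## 3. Tall matrices

The next proof uses the sample compression idea of Littlestone and Warmuth from learning theory.

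**Lemma 4.** For $\beta\in(0,1)$ there is $\tau\in(0,1)$ with the following property. Let $B$ be an admissible $p\times q$ matrix, $p\le N$, and let $Y\subset\mathbb R^p$ be a fixed subspace with $q+\dim Y\le p-\beta N$. With probability at least $1-e^{-3N}$, every unit vector $x$ with $\|x\|_\infty\le\tau$ satisfies $\operatorname{dist}(Bx,Y)>\tau^2\sqrt N$.

*Proof.* Take a $1$-net $\mathcal U$ of $S^{q-1}$ with $|\mathcal U|\le3^q$. For $u\in\mathcal U$ and $T\subset[p]$, define the closed convex set
$$
\mathcal C_{u,T}=\big\{(x,y)\in\mathbb R^q\times Y:\ \|x\|_\infty\le\tau,\ \langle x,u\rangle\ge\tfrac12,\ |(Bx-y)_i|\le\tau\text{ for all }i\in T\big\}.
$$
If it is nonempty, let $z_{u,T}$ be its unique point of least Euclidean norm. This point depends only on the rows of $B$ indexed by $T$.

Suppose the conclusion fails. Then $\mathcal C_{u,I}\ne\emptyset$ for some $u$ and some $I$ with $|I|\ge p-\tau^2N$. The convex sets $\{z\in\mathcal C_{u,\{i\}}:|z|<|z_{u,I}|\}$, $i\in I$, have empty intersection. By Helly's theorem, so does a subfamily indexed by some $T\subset I$ with $|T|\le q+\dim Y+1$. Hence $z_{u,T}=z_{u,I}$. In particular, $z_{u,T}$ satisfies all the constraints indexed by $I\setminus T$. For small $\tau$ there are at least $\beta N/2$ of them.

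Now fix $u,T,I$ and condition on the rows in $T$. The point $z_{u,T}=(x,y)$ is fixed, with $|x|\ge1/2$ and $\|x\|_\infty\le\tau$. The remaining constraints are independent, and by the Kolmogorov–Rogozin inequality each holds with probability at most $2C_b\tau$. There are at most $9^N$ triples $(u,T,I)$. So the failure probability is at most $9^N(2C_b\tau)^{\beta N/2}$, which is at most $e^{-3N}$ for small $\tau$. ∎

**Proposition 5.** Let $B$ be an admissible $p\times q$ matrix, $p\le N$, and let $F\subset\mathbb R^p$ be a fixed subspace with $\dim F\ge q+\beta N$. With probability at least $1-e^{-cN}$,
$$
|P_FBx|\ge c\sqrt N|x|\quad\text{for all }x,
$$
where $c=c(b,\beta)\in(0,1)$.

*Proof.* Lemma 4 with $Y=F^\perp$ handles unit vectors with $\|x\|_\infty\le\tau$. We treat the others as in [T16]. If $|x_j|>\tau$, then
$$
|P_FBx|\ge\tau\operatorname{dist}\big(B_j,\ F^\perp+\operatorname{span}\{B_i:i\ne j\}\big).
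$$
The subspace on the right is independent of $B_j$ and has codimension at least $\beta N$. Apply Lemma 3 to its orthogonal complement and sum over $j$. ∎

The next proof uses a projection onto a bottom singular subspace, as in [JSS].

**Proposition 6.** Let $\beta,\delta\in(0,1)$ and $K\ge1$, and let $B$ be an admissible $p\times q$ matrix with $p,q\le N$. With probability at least $1-e^{-cN}$ the following holds. If $\nu(B^T,K\sqrt N)\ge\delta N$, then
$$
|Bx|\ge c\sqrt N|x|\quad\text{whenever }|\operatorname{supp}x|\le p-\beta N.
$$

*Proof.* Let $\alpha\le\delta/2$ be a small constant. For $J\subset[q]$ with $|J|\le\alpha N$, let $E_J$ be the spectral subspace of $B_{J^c}B_{J^c}^T$ for the interval $[0,K^2N]$. It is independent of $B_J$, and
$$
\|P_{E_J}B_{J^c}\|\le K\sqrt N,\qquad\dim E_J\ge\nu(B^T,K\sqrt N).
$$
Let $c_1$ be the constant of Proposition 5 for the parameter $\delta/2$. Choose $\alpha$ so that there are at most $e^{c_1N/2}$ sets $J$. With probability at least $1-e^{-c_1N/2}$, every such $J$ with $\dim E_J\ge\delta N$ then satisfies
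$$
|Bx|\ge|P_{E_J}Bx|\ge c_1\sqrt N|x_J|-K\sqrt N|x_{J^c}|\quad\text{for all }x.\tag{3}
$$
Also apply Lemma 4 to $B_U$ and $Y=\operatorname{range}B_J$, conditionally on $B_J$, for all disjoint $J,U\subset[q]$ with $|J|+|U|\le p-\beta N$. The total failure probability is at most $3^Ne^{-3N}$.

Suppose these events hold and $\nu(B^T,K\sqrt N)\ge\delta N$. Let $x$ be a unit vector with the stated support bound. Put $J=\{j:|x_j|>(\alpha N)^{-1/2}\}$ and $a=c_1/(4K)$.

If $|x_{J^c}|\le a$, then (3) gives $|Bx|\ge c_1\sqrt N/2$. Otherwise put $U=\operatorname{supp}x\setminus J$. The coordinates of $x_U/|x_U|$ are at most $1/(a\sqrt{\alpha N})\le\tau$ in absolute value. Hence $|Bx|\ge a\tau^2\sqrt N$. ∎

We convert this into delocalization by a variant of the reduction in [RV16].

**Lemma 7.** Let $c_0,\gamma\in(0,1]$, $L\ge1$ and $0<\eta\le c_0\gamma/(5L)$. Let $B$ be a matrix with at most $N$ columns, such that $|Bx|\ge c_0\sqrt N|x|$ whenever $x$ has at least $h_0$ zero coordinates. Suppose $|Bw|\le L\sqrt N|w|$ on a subspace $V$, and $I$ is $\gamma$-free for $V$.

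Then every unit vector $x$ with $|Bx|\le\eta\sqrt N$ has fewer than $h_0$ indices $i\in I$ with $|x_i|\le\eta/\sqrt N$.

*Proof.* Let $T$ be the set of these indices. Choose $w\in V$ with $w_T=x_T$ and $|w|\le\eta/\gamma\le c_0/(5L)$. Then $x-w$ vanishes on $T$, has norm at least $4/5$, and satisfies $|B(x-w)|\le\frac25c_0\sqrt N$. So $|T|<h_0$. ∎

## 4. The structure of kernels

Let $A$ be as in Theorem 1, and put $\mathcal E=\{\nu(A,K\sqrt N)\ge\delta n\}$. Take independent copies $A',A''$ of $A$ and independent uniform signs $\chi_{ij}$. We realize $A$ by the classical two-point decomposition
$$
A_{ij}=\tfrac12(A'_{ij}+A''_{ij})+\chi_{ij}S_{ij},\qquad S=\tfrac12(A'-A'').\tag{4}
$$
Admissibility gives $\mathbb P(|S_{ij}|>1/2)\ge1-b$. For $J\subset[n]$ and $I\subset[N]$, put
$$
F_J=\ker(A_{J^c}^T)\subset\mathbb R^N,\qquad\Psi_{j,I}(y)=\sum_{i\in I}\sin^2(S_{ij}y_i).
$$
Note that $\dim F_J\ge N-n+|J|$, and that $F_J\subset F_G$ if $J\subset G$.

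Fix $k\ge1$. For constants $H,\mu$ chosen below, put
$$
m=N-n+k,\qquad D_*=\sqrt N\,e^{\mu N/(4m)}.
$$
Call a $k$-set $J\subset[n]$ *good* if for each $j\in J$ there are two disjoint sets $I\subset\{i:|S_{ij}|\le H\}$, each of which satisfies
$$
\Psi_{j,I}(y)\ge\mu\min(|y|^2,N)\quad\text{for all }y\in F_J\text{ with }|y|\le D_*.\tag{5}
$$
Goodness of $J$ does not depend on the signs in the columns $J$.

**Proposition 8.** There are constants $H\ge1$ and $\mu,\eta,\eta_0,c\in(0,1)$ such that the following holds if $m\le\eta_0N$. On $\mathcal E$, outside an event of probability at most $e^{-cN}$, there is a set $G_1\subset[n]$ with $|G_1|\ge\delta N/10$ such that:

(i) every unit vector $x$ with $|Ax|\le\eta\sqrt N$ has $|x_j|>\eta/\sqrt N$ for at least half of the $j\in G_1$;

(ii) every $k$-subset of $G_1$ is good.

*Proof.* The constant $\eta_0$ is chosen last. We take $\eta_0\le\delta/4$, so that $n\ge N/2$.

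**Step 1: columns that are bounded modulo the others.** Put
$$
g=\lfloor\delta N/8\rfloor,\qquad\gamma_0=\sqrt{\delta/8},\qquad K_1=K/\gamma_0.
$$
Call a $g$-set $G\subset[n]$ *light* if $\|P_{F_G}A_G\|\le K_1\sqrt N$. For a light set,
$$
|A^Ty|\le K_1\sqrt N|y|\quad\text{for all }y\in F_G.\tag{6}
$$

On $\mathcal E$ there is a subspace $V$ of dimension at least $\delta N/2$ on which $|Aw|\le K\sqrt N|w|$. By (RI), some $g$-set $G$ is $\gamma_0$-free for $V$. This set is light. Indeed, given $u\in\mathbb R^G$, choose $w\in V$ with $w_G=u$ and $|w|\le|u|/\gamma_0$. Then $P_{F_G}A_Gu=P_{F_G}Aw$, which has norm at most $K_1\sqrt N|u|$.

This set $G$ depends on $A$, so Steps 2 and 4 take union bounds over all $g$-sets.

**Step 2: light columns contain bounded noise.** Put $\beta_1=(1-b)\delta/40$. Let $H=K_1/c'$, where $c'$ is the constant of Lemma 3 for the parameters $(1/2,\beta_1)$.

Fix a $g$-set $G$ and condition on the columns outside $G$. Write $F=F_G$ and $\lambda_i=|P_Fe_i|^2$, so that $\sum_i\lambda_i\ge g\ge\delta N/10$. Call $j\in G$ *active* if
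$$
\sum_{i:\ 1/2<|S_{ij}|\le H}\lambda_i\ge\beta_1N.
$$

By Hoeffding's inequality, $\sum_{i:|S_{ij}|>1/2}\lambda_i\ge2\beta_1N$ except with probability $e^{-8\beta_1^2N}$. If this holds and $j$ is inactive, then $\sum_{i:|S_{ij}|>H}\lambda_i\ge\beta_1N$. Conditionally on $A',A''$, the entries in this last sum satisfy $\mathcal L(A_{ij},H)\le1/2$. Lemma 3 with $a=H$ therefore gives
$$
\mathbb P\big(j\text{ is inactive and }|P_FA_j|\le K_1\sqrt N\big)\le e^{-cN}.
$$
Given the columns outside $G$, these events are independent for different $j\in G$. Choose a constant integer $q_0$ with $4e^{-cq_0}\le e^{-1}$. A union bound shows that, with probability at least $1-e^{-N}$, every light set has at most $q_0$ inactive indices.

Let $G_1$ denote the set of active indices of $G$. Put $h=\lfloor\beta_1N/8\rfloor$ and $\gamma_1=\sqrt{\beta_1}/2$. For $j\in G_1$, use (RI) to choose disjoint sets
$$
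I_{j,1},\ I_{j,2}\subset\{i:1/2<|S_{ij}|\le H\}
$$
of size $h$ that are $\gamma_1$-free for $F_G$. We choose them as functions of $F_G$ and $S_j$. Define
$$
\Psi(y)=\min_{j\in G_1,\ a\in\{1,2\}}\Psi_{j,I_{j,a}}(y).
$$
The function $\sqrt\Psi$ is even and $H$-Lipschitz.

**Step 3: delocalization and small frequencies.** Apply Proposition 6, with parameters $\beta=\beta_1/40$ and $\delta/4$, to $A$ and to $A_{J^c}^T$ for every $k$-set $J$. Its hypothesis holds on $\mathcal E$, because
$$
\nu(A^T,K\sqrt N)\ge\delta n,\qquad\nu(A_{J^c},K\sqrt N)\ge\delta n-k\ge\delta N/4.
$$
There are at most $(e/\eta_0)^{\eta_0N}$ sets $J$. For small $\eta_0$, the total failure probability is thus at most $e^{-cN}$, and also $m+\beta N\le h/2$. Outside the failure event, on $\mathcal E$, each of these matrices $B$ satisfies
$$
|Bx|\ge c_0\sqrt N|x|\quad\text{whenever $x$ has at least $h/2$ zero coordinates.}\tag{7}
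$$

Let $G$ be the light set of Step 1, and assume the event of Step 2. By (7), the columns of $A_{G^c}$ are linearly independent. Hence
$$
\dim F_G=f:=N-n+g,\qquad|G_1|\ge g-q_0.\tag{8}
$$
In particular $|G_1|\ge\delta N/10\ge h$. Put $\eta=c_0\min(\gamma_0,\gamma_1)/(5K_1)$. Lemma 7, applied to $A$, $V$ and $G$, proves (i).

Now let $J\subset G$ be a $k$-set and let $y\in F_J$ be a unit vector. By (6) and (7), Lemma 7 applies to $A_{J^c}^T$, $F_G$ and each $I_{j,a}$. So fewer than $h/2$ indices $i\in I_{j,a}$ have $|y_i|\le\eta/\sqrt N$. At most $h/4$ indices have $|y_i|>2/\sqrt h$. Therefore at least $h/4$ indices $i\in I_{j,a}$ satisfy
$$
\eta/\sqrt N<|y_i|\le2/\sqrt h.
$$
Since $\sin^2u\ge u^2/2$ for $|u|\le1$, we get $\Psi(\theta y)\ge h\eta^2\theta^2/(32N)$ for $0\le\theta\le\sqrt h/(2H)$. Thus, for a constant $c_2\in(0,1)$,
$$
\Psi(y)\ge c_2|y|^2\quad\text{for all }y\in F_J\text{ with }|y|\le c_2\sqrt N.\tag{9}
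$$

**Step 4: large frequencies.** We count structured vectors by averaging, in the spirit of [T20, LTV]. Let $\mu\le c_2^2$. *In this step, the constants $C,c$ do not depend on $\mu$.*

Fix a $g$-set $G$ and a $k$-set $J\subset G$. Condition on $A'$, $A''$ and the signs in the columns outside $G$. This fixes $F=F_G$, $G_1$ and $\Psi$. Assume that (8) holds. Let $\Sigma$ be the set of $y\in F$ such that
$$
c_2\sqrt N\le|y|\le D_*,\qquad\Psi(y)\le\mu N,\qquad\Psi(sy)\ge\min(c_2s^2|y|^2,\mu N)\ \text{ for all }s\in[0,1].
$$
This set is also fixed. We claim that
$$
\mathbb P(G\text{ is light and }\Sigma\cap F_J\ne\emptyset)\le e^{-3N}.\tag{10}
$$

Put $\rho=\sqrt{\mu N}/H$. Once $\mu$ is chosen, we take $\eta_0$ small and $N$ large so that $\rho\ge1$ and $D_*/\rho\le e^{\mu N/(2m)}$. Cover $\Sigma$ by at most $N$ sets $\Sigma_D=\Sigma\cap\{D\le|y|\le2D\}$ with $c_2\sqrt N\le D\le D_*$. For each of them,
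$$
1\le D/\rho\le e^{\mu N/(2m)}.\tag{11}
$$
Let $\mathcal N$ be a maximal $\rho$-separated subset of $\Sigma_D$.

*Size of the net.* Let $\Gamma$ be a centered Gaussian vector in $F$ with covariance $(D^2/f)\mathrm{Id}_F$. The open balls in $F$ of radius $\rho/2$ around the points of $\mathcal N$ are disjoint. They lie in $\{|y|\le3D,\ \Psi(y)\le4\mu N\}$. Each contains a cube of side $\rho/\sqrt f$, so each has Gaussian measure at least $(c\rho/D)^f$. Hence
$$
|\mathcal N|\le(CD/\rho)^f\,\mathbb P(\Psi(\Gamma)\le4\mu N).
$$

Let $I=I_{j,a}$. By freeness, the covariance of $\Gamma_I$ is at least $\sigma^2\mathrm{Id}$, where $\sigma=c_2\gamma_1$. So $\Gamma_I$ has the law of $\xi+\sigma\zeta$, with $\zeta$ standard Gaussian and independent of $\xi$. Given $\xi$, the variables $S_{ij}(\xi_i+\sigma\zeta_i)$, $i\in I$, are independent Gaussians with standard deviation at least $\sigma/2$. Their densities modulo $\pi$ are therefore bounded by $C$.

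If $\Psi_{j,I}(\Gamma)\le4\mu N$, then at least $h/2$ of its terms are at most $8\mu N/h\le C\mu$. This has probability at most $2^h(C\sqrt\mu)^{h/2}$. Summing over $j$ and $a$, we obtain
$$
|\mathcal N|\le C^N\mu^{h/4}(D/\rho)^f.\tag{12}
$$

*One net point.* Let $y\in\mathcal N$ and $j\in G_1\setminus J$. Since $|\cos u|\le e^{-(\sin^2u)/2}$, we have $|\mathbb Ee^{is\langle A_j,y\rangle}|\le e^{-\Psi(sy)/2}$. Esseen's inequality, the definition of $\Sigma$ and (11) give
$$
\mathcal L(\langle A_j,y\rangle,\rho)\le C\int_{-1}^1e^{-\Psi(\theta y/\rho)/2}\,d\theta\le C\big(\rho/D+e^{-\mu N/2}\big)\le C\rho/D.
$$
Summing over intervals of length $\rho$ gives $\mathbb Ee^{-\langle A_j,y\rangle^2/\rho^2}\le C\rho/D$. Also $|G_1\setminus J|\ge g-q_0-k=f-m-q_0$. By independence and Markov's inequality,
$$
\mathbb P\big(|A_{J^c}^Ty|\le K_1\rho\sqrt N\big)\le C^N(\rho/D)^{f-m-q_0}.\tag{13}
$$

*Union bound.* If $G$ is light and $\Sigma_D$ meets $F_J$, then by (6) the event in (13) occurs for some $y\in\mathcal N$. By (11),
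$$
(D/\rho)^{m+q_0}\le e^{(1+q_0)N}.
$$
So (12) and (13) bound the probability in (10) by $C^N\mu^{h/4}$. Since $h\ge\beta_1N/10$, a small enough constant $\mu$ gives (10).

**Step 5: conclusion.** Sum (10) over the at most $3^N$ pairs $(G,J)$. Outside all the exceptional events, the light set of Step 1 satisfies (8), (9) and $\Sigma\cap F_J=\emptyset$ for every $k$-set $J\subset G$.

Suppose some $y\in F_J$ with $c_2\sqrt N\le|y|\le D_*$ has $\Psi(y)\le\mu N$. Take such a $y$ of least norm. By minimality, (9) and continuity, $y\in\Sigma$, which is a contradiction. Together with (9), this proves (5) for all the sets $I_{j,a}$. Hence (ii) holds. ∎

## 5. A small matrix with an arbitrary shift

**Proposition 9.** Let $1\le r\le k\le m$ and $p=mr\le N$. Let $W=M+R_1+R_2$ be an $m\times k$ matrix, where $M$ is fixed and $R_1,R_2$ are independent. Suppose that for $a=1,2$,
$$
\mathbb Ee^{\langle R_a,Y\rangle}\le e^{H^2\|Y\|_{HS}^2/2}\quad\text{for all }Y,\tag{14}
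$$
$$
|\mathbb Ee^{i\langle R_a,Y\rangle}|\le e^{-\frac\mu2\min(\|Y\|_{HS}^2,N)}\quad\text{for }\|Y\|_{HS}\le\sqrt Ne^{\mu N/(4m)}.\tag{15}
$$
Then for $e^{-\mu N/(4p)}\le t\le1$,
$$
\mathbb P\big(\nu(W,t\sqrt m)\ge r\big)\le C^p\,t^{r(m-k+r)},
$$
where $C$ depends only on $H$ and $\mu$.

*Proof.* Let $\mathcal Z$ be the set of $k\times r$ matrices with all singular values in $[1/2,2]$. We bound the volume of the set of $Z\in\mathcal Z$ for which $WZ$ is small, from above in expectation and from below on the event in question.

**One test matrix.** Fix $Z\in\mathcal Z$. For an $m\times r$ matrix $\Theta$ we have $\langle\Theta,R_aZ\rangle=\langle\Theta Z^T,R_a\rangle$, and $\|\Theta Z^T\|_{HS}$ is within a factor $2$ of $\|\Theta\|_{HS}$. Since $\sqrt p/t\le\sqrt Ne^{\mu N/(4m)}$, Esseen's inequality and (15) give
$$
\mathcal L(R_aZ,2t\sqrt p)\le C^p\int_{\|\Theta\|_{HS}\le\sqrt p}\Big(e^{-\mu\|\Theta\|_{HS}^2/(32t^2)}+e^{-\mu N/2}\Big)d\Theta\le(Ct)^p.\tag{16}
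$$
The last step uses $e^{-\mu N/2}\le t^p$.

Define
$$
\Lambda_a=p^{-1/2}\sup\{\|R_aU\|_{HS}:U\in\mathbb R^{k\times r},\ \|U\|\le1\},\qquad\Lambda=\max(1,\Lambda_1,\Lambda_2).
$$
The number $\sqrt p\,\Lambda_a$ is the norm of the bilinear form $\langle R_aU,\Theta\rangle$ on two normed spaces of dimension at most $p$. Using $1/4$-nets of their unit balls and (14), we get
$$
\mathbb P(\Lambda_a\ge\lambda)\le81^pe^{-\lambda^2p/(8H^2)}.
$$
If $\Lambda_1\ge\lambda$, condition on $R_1$ and apply (16) to $R_2$, and vice versa. This gives, for all $\lambda\ge1$,
$$
\mathbb P\big(\Lambda\ge\lambda,\ \|WZ\|_{HS}\le2t\sqrt p\big)\le(Ct)^pe^{-\lambda^2p/(8H^2)}.\tag{17}
$$
For $\lambda=1$, this is just (16) with a larger constant.

**Many test matrices.** Put $Q=\mathrm{Id}+M^TM/m$. For $\lambda\in\{1,2,4,\dots\}$, define
$$
\mathcal A_\lambda=\{\nu(W,t\sqrt m)\ge r,\ \lambda\le\Lambda<2\lambda\},\qquad
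\mathcal Z_\lambda=\{Z\in\mathcal Z:\|Q^{1/2}Z\|_{HS}\le11\lambda\sqrt r\}.
$$
The set $\mathcal Z_\lambda$ is deterministic and lies in an ellipsoid, so
$$
\operatorname{vol}\mathcal Z_\lambda\le(\det Q)^{-r/2}(C\lambda/\sqrt k)^{kr}.\tag{18}
$$

Suppose $\mathcal A_\lambda$ holds, and put $R=R_1+R_2$. The squares of the $r$ largest singular values of $R$ sum to at most $16\lambda^2mr$. Hence $\|R\|_{HS}^2\le16\lambda^2mk$. By $Q\succeq\mathrm{Id}$ and the AM–GM inequality,
$$
\det\Big(\mathrm{Id}+\frac{W^TW}m\Big)\le2^k\det\Big(Q+\frac{R^TR}m\Big)\le2^k(1+16\lambda^2)^k\det Q\le(6\lambda)^{2k}\det Q.
$$

Let $\Delta=(\mathrm{Id}+W^TW/(t^2m))^{-1/2}$. Then $\|\Delta\|\le1$ and $\|W\Delta\|\le t\sqrt m$. Each of the $r$ smallest singular values of $W$ contributes a factor at least $2^{-1/2}$ to $\det\Delta$. Every other singular value $s$ contributes at least $t(1+s^2/m)^{-1/2}$. Therefore
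$$
\det\Delta\ge(c/\lambda)^k\,t^{k-r}(\det Q)^{-1/2}.
$$

Let the columns of $Z_0$ be orthonormal right singular vectors for the $r$ smallest singular values of $W$. Consider all matrices $Z=Z_0+\Delta U$ with $\|U\|\le1/2$. They belong to $\mathcal Z$ and satisfy $\|WZ\|_{HS}\le2t\sqrt p$. Also
$$
\|MZ\|_{HS}\le\|WZ\|_{HS}+\|RZ\|_{HS}\le10\lambda\sqrt p.
$$
Thus $\|Q^{1/2}Z\|_{HS}^2\le4r+100\lambda^2r$, and so $Z\in\mathcal Z_\lambda$.

A standard Gaussian $k\times r$ matrix has density at most $1$, and has norm at most $4\sqrt k$ with probability at least $1/2$. So the ball $\{\|U\|\le1/2\}$ has volume at least $(16\sqrt k)^{-kr}$. The map $U\mapsto\Delta U$ has determinant $(\det\Delta)^r$. Therefore, on $\mathcal A_\lambda$,
$$
\operatorname{vol}\{Z\in\mathcal Z_\lambda:\|WZ\|_{HS}\le2t\sqrt p\}\ge(\det Q)^{-r/2}\Big(\frac c{\lambda\sqrt k}\Big)^{kr}t^{(k-r)r}.\tag{19}
$$

**Comparison.** Integrate (17) over $\mathcal Z_\lambda$ and use Fubini's theorem with (18) and (19). The factor $(\det Q)^{-r/2}$ cancels. Since $kr\le p$, we obtain
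$$
\mathbb P(\mathcal A_\lambda)\le\big(C\lambda^2e^{-\lambda^2/(8H^2)}\big)^p\,t^{p-(k-r)r}.
$$
Sum over $\lambda=1,2,4,\dots$, and note that $p-(k-r)r=r(m-k+r)$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

By increasing $C$, we may assume that $\varepsilon$ is smaller than any given constant. Let $\theta\in(0,1/2)$ be a small constant, chosen in Case 2.

**Case 1: $d>\theta N$.** Let $B$ consist of the first $n+1-\ell=N+1-d$ columns of $A$. Then $s_{n+1-\ell}(A)\ge s_{\min}(B)$. By Proposition 5, $s_{\min}(B)\ge c\sqrt N$ with probability at least $1-e^{-cN}$. Since $d\le N$, this gives (2).

**Case 2: $d\le\theta N$.** Choose an absolute integer $C_0\ge400$ such that
$$
4(2eC_0)^4e^{-C_0/128}\le e^{-C_0/200}.
$$
Put $k=C_0d$ and $m=N-n+k\le(C_0+1)d$. We require $(C_0+1)\theta\le\min(\eta_0,\delta/8000)$.

Suppose the conclusion of Proposition 8 holds and $s_{n+1-\ell}(A)\le\varepsilon d/\sqrt N$, where $\varepsilon\le\eta/2$. Let $X$ be an $\ell$-dimensional subspace on which $|Ax|\le\varepsilon d|x|/\sqrt N$. We claim that at least $(\delta/20)^k\binom nk$ of the $k$-sets $J\subset G_1$ satisfy
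$$
|x_J|\ge\frac\eta2\sqrt{\frac kN}\,|x|\quad\text{for all }x\in X.\tag{20}
$$

We argue as in the small-ball method of [KM]. Sample $k$ independent uniform indices from $G_1$. For unit vectors $x\in X$, consider the sets
$$
\{j\in G_1:|\langle x,P_Xe_j\rangle|>\eta/\sqrt N\}.
$$
By Proposition 8(i), each has measure at least $1/2$. Each is cut out by a union of two half-spaces in dimension at most $d$. By the Sauer–Shelah lemma we may take $\Pi=(2ek/(d+1))^{2(d+1)}\le(2eC_0)^{4d}$ in the Vapnik–Chervonenkis inequality. So, except with probability $e^{-k/200}$, every one of these sets contains at least $k/4$ of the sampled indices.

Since $k\le|G_1|/800$, the sampled indices are distinct with probability at least $(1-k/|G_1|)^k\ge e^{-k/400}$. Both properties hold with probability at least $e^{-k/400}-e^{-k/200}\ge2^{-k}$, and together they imply (20). This gives at least $2^{-k}|G_1|^k/k!\ge(\delta/20)^k\binom nk$ sets, as claimed.

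For every $k$-set $J$, choose an $N\times m$ matrix $U_J$ with orthonormal columns in $F_J$, as a measurable function of $A_{J^c}$. Put $W_J=U_J^TA_J$ and $t=2\varepsilon/\eta\le1$. Then $W_Jx_J=U_J^TAx$. Since $d\le k\le m$, (20) implies $\nu(W_J,t\sqrt m)\ge\ell$.

All the sets counted in the claim are good, by Proposition 8(ii). Apply Markov's inequality to the number of good sets $J$ with $\nu(W_J,t\sqrt m)\ge\ell$. The probability $P$ in Theorem 1 then satisfies
$$
P\le e^{-cN}+(20/\delta)^k\max_J\mathbb P\big(J\text{ is good and }\nu(W_J,t\sqrt m)\ge\ell\big).\tag{21}
$$

Fix $J$. Condition on $A'$, $A''$ and the signs outside the columns $J$, and suppose that $J$ is good. For $j\in J$, choose disjoint sets $I_{j,1},I_{j,2}$ witnessing goodness, as functions of the conditioned data. Condition also on the signs $\chi_{ij}$ with $j\in J$ and $i\notin I_{j,1}\cup I_{j,2}$. Then $W_J=M+R_1+R_2$, where $M$ is fixed and $R_1,R_2$ are the independent matrices given by
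$$
\langle R_a,Y\rangle=\sum_{j\in J}\sum_{i\in I_{j,a}}\chi_{ij}S_{ij}(U_JY_j)_i.
$$
Condition (14) holds because $|S_{ij}|\le H$ in this sum. Condition (15) follows from (5), from $|\cos u|\le e^{-(\sin^2u)/2}$, and from
$$
\sum_j\min(|Y_j|^2,N)\ge\min(\|Y\|_{HS}^2,N).
$$

Let $1\le r\le\ell$ with $mr\le N$, and delete $\ell-r$ columns of $W_J$. This preserves (14) and (15), and lowers $\nu$ by at most $\ell-r$. The new number of columns $k'=k-\ell+r$ satisfies $m-k'+r=d$. Apply Proposition 9 with the parameter $\max(t,e^{-\mu N/(4mr)})$. Since $k\le m\le(C_0+1)d$, (21) becomes
$$
P\le e^{-cN}+(C_3\varepsilon)^{rd}+C_3^{rd}e^{-c_3N},\tag{22}
$$
where $C_3\ge1$ and $c_3>0$ do not depend on $\theta$.

Choose $\theta$ so that also $C_3^\theta\le e^{c_3/2}$, and take $r=\min(\ell,\lfloor\theta N/d\rfloor)$. Then $r\ge1$ and $mr\le N$, and the last term of (22) is at most $e^{-c_3N/2}$. If $r=\ell$, the theorem follows. If $r<\ell$, then $rd\ge\theta N/2$. The middle term is then at most $e^{-\theta N/2}$ for $C_3\varepsilon\le1/e$, and the theorem again follows.

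**Bounded $N$.** Let $B$ be the top $n\times n$ block of $A$, written as in (4). With probability at least $(1-b)^{n^2}$, all the $|S_{ij}|$ in this block exceed $1/2$. In that case, consider a choice of signs that maximizes $|\det B|$. The maximum is positive, because a nonzero multi-affine polynomial cannot vanish at all vertices of a nondegenerate box. Flipping one sign shows that each cofactor is at most $2|\det B|$ in absolute value. Hence $\|B^{-1}\|\le2n$ for this choice of signs, and
$$
\mathbb P\big(s_n(A)<1/(2N)\big)\le1-\big((1-b)/2\big)^{N^2}.
$$
For bounded $N$, this gives (2) after adjusting $C$ and $c$. ∎

### Proof of Corollary 2

If $N$ is bounded or $n<N/2$, the proof above gives (2) without using $\mathcal E$. Otherwise, it suffices to show that $\mathcal E$, with modified $K$ and $\delta$, has probability at least $1-e^{-cn}$.

(a) By Hoeffding's inequality, with probability at least $1-e^{-cn}$, at least $\delta n/2$ columns have length at most $K\sqrt N$. The squared singular values of the submatrix they form have mean at most $K^2N$. Hence $\nu(A,2K\sqrt N)\ge\delta n/4$.

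(b) Put $L=K\sqrt{8/\delta}$. The expected number of columns of $R$ longer than $L\sqrt N$ is at most $\delta n/8$. With probability at least $1-e^{-cn}$, there are at most $\delta n/4$ of them. The submatrix formed by the other columns has at most $\delta n/4$ singular values above $2L\sqrt{N/\delta}$. So $\nu(R,2L\sqrt{N/\delta})\ge n-\delta n/2$. Intersecting the corresponding subspaces for $M$ and $R$ gives
$$
\nu\big(A,(K+2L/\sqrt\delta)\sqrt N\big)\ge\delta n/2.
$$

Finally, (1) follows from (2) with $\ell=1$, because $\sqrt{N+1}-\sqrt n\le(N-n+1)/\sqrt N$. ∎

## 7. Sharpness of the hypothesis

We use a rectangular version of an example of Rudelson, recorded in [JSS]. Let $R$ have i.i.d. entries uniform on $\{-3,0,3\}$, and let $1\le k\le n$. Let $D$ be the $N\times n$ matrix with $D_{jj}=1$ for $j\le n-k$ and all other entries zero. The matrix $A=R+LD$ is admissible with $b=1/3$.

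With probability $3^{-(N-n+k)}$, the last column of $R$ vanishes below row $n-k$. It then equals $Dv$, where $v$ is supported on $[n-k]$ and $|v|\le3\sqrt n$. In that case $A(e_n-v/L)=-Rv/L$. Independently, the first $n-1$ columns of $R$ form a matrix of norm at most $C\sqrt N$ with probability at least $1/2$. So with probability at least $\frac12\,3^{-(N-n+k)}$,
$$
s_n(A)\le CN/L,\qquad\nu(A,C\sqrt N)\ge k,\qquad\|A\|\le L+C\sqrt N.
$$

* Take $N=n$, $k=o(n)$ and $L\to\infty$. This shows that $\delta n$ in Theorem 1 cannot be replaced by any $o(n)$.
* Take $k=1$, $L=\omega\sqrt N$ with $\omega\to\infty$ slowly, and $d=N-n+1=\lceil N/\sqrt\omega\rceil$. With probability at least $\frac12\,3^{-d}$, we have $s_n(A)\le C\omega^{-1/2}d/\sqrt N$. This exceeds the bound of Theorem 1 for any fixed constants. So $K$ cannot tend to infinity, even if *all* singular values are required to be at most $K\sqrt N$.
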